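# The Classical Limit of a Quantum Computer: Where the Border Lies

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that a computer made of large spins $S$ becomes a classical analog machine as soon as the levels $m$ and $m+1$ cannot be told apart. We locate the true border. If rotation errors have size $\delta$ and spin directions are read with resolution $\rho$, the deciding quantity is $\mathcal C=S^2\delta^2\min\{\delta,\max(\rho,1/S)\}$. When $\mathcal C$ is below a constant, magnetic fields, bilinear couplings and these readings suffice for universal fault-tolerant quantum computation. When $\mathcal C\ge S^\varepsilon$ for any fixed $\varepsilon>0$, and operations also fail with an arbitrarily small inverse-polynomial probability, the computer is exactly a classical stochastic machine, whatever the number of spins and the running time.

## 1. Introduction

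The case against quantum computing rests largely on the continuous nature of its variables. Dyakonov [1] concluded that the necessary control will never be achieved, and that a quantum computer of finite precision degenerates into an analog machine of classical magnetic moments. For spins $S\gg1$ he placed this transition where neighboring levels become indistinguishable, at an angular precision of order $1/S$. He gave no proof.

The threshold theorem [2,3] answers the general objection for qubits with accurate gates. It does not say what can be done with nearly classical objects, classical couplings and blurred readings. On that question the closest results are the following.

Kofler and Brukner [4] showed that a precessing spin looks classical when read with resolution $\Delta m\gg\sqrt S$. Hernández, Ranard and Riedel [5] proved that nonlinear dynamics with diffusion $D$ stays close to classical dynamics when $D\gg\hbar^{4/3}$. Their error bound grows with time and with the number of degrees of freedom. They later showed that the exponent is optimal, by squeezing a single particle, applying a cubic potential and unsqueezing [6]. With $\hbar=1/S$ and $D=\delta^2$, their scale is $\delta\sim S^{-2/3}$. For a kicked top, exactly classical evolution is known when the diffusion is well above $1/S$ [7]. Large spins have also been proposed as oscillators for quantum computing [8].

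Two questions remain. Is there a noise level above which *every* program is classical, however large, and with measurements and feedback allowed? Below that level, can one carry out an unlimited quantum computation, and not merely detect an interference effect?

We answer both, with conditions that match up to a factor $S^\varepsilon$. The scale $S^{-2/3}$ of Refs. [5,6] turns out to be one of three branches of the border. Another is a trade-off between noise and readout, $S^2\delta^2\rho\sim1$, which to our knowledge is new. Dyakonov's classical machine is thus established on one side of the border, and his impossibility claim fails on the other.

## 2. What is a high-spin computer and when does it work?

Take any number of spins of size $S$, and put $N=2S+1$ and $\mathbf s=2\mathbf S/N$. An error-free classical controller chooses the operations, possibly using earlier readings. Any two spins can be coupled, disjoint operations run in parallel, and spins can be discarded. The rules for one step are these.

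1. A spin can be prepared in the state $S_x=S$.

2. One or two spins can evolve for $0\le\tau\le1$ under
$$H(\tau)=\sum_i\mathbf B_i(\tau)\cdot\mathbf S_i+\tfrac N2\,h_\tau(\mathbf s_1,\mathbf s_2).\tag{1}$$
The fields are arbitrary. The real polynomial $h_\tau$ has symmetrized monomials, degree at most $d$ and coefficients bounded by $J$, where $d,J\ge2$ are fixed. The couplings therefore cause precession at a rate of order one. Waiting is the gate $H=0$.

3. A component $s_e$ can be measured with any resolution $r\ge\rho$. The Kraus operator for the reading $\xi$ is $\chi_r(\xi-s_e)$, where $\chi_r(\xi)=(2\pi r^2)^{-1/4}e^{-\xi^2/4r^2}$. The reading is recorded on a circular dial, modulo $2\pi$.

4. Before and after each gate or measurement, each spin involved suffers an isotropic Brownian rotation, the channel $\exp\big(-\frac12\delta^2\sum_\mu[S_\mu,[S_\mu,\cdot\,]]\big)$. In addition, every operation fails with probability $\Gamma$. A failure leaves its spins maximally mixed and its reading uniformly random.

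We assume $0\le\delta\le1$ and $S^{-2}\le\rho\le1$; at the lower limit of $\rho$ the levels are sharply resolved. Define
$$\mathcal C=S^2\delta^2\min\{\delta,\max(\rho,1/S)\}.\tag{2}$$

**Theorem 1.** *There are absolute constants $c>0$ and $S_0$ with the following property. Suppose $S\ge S_0$, $\mathcal C\le c$, $\rho\le c$ and $\Gamma\le c/\log S$. Then the output distribution of any qubit circuit with $L$ locations can be reproduced to accuracy $\eta$ with $O(L\,\mathrm{polylog}(L/\eta)\log S)$ operations. The only gates needed are fields and bilinear couplings.*

**Theorem 2.** *Fix $\varepsilon,K>0$. Let $S$ be large enough in terms of $\varepsilon,K,d,J$, and suppose $\mathcal C\ge S^\varepsilon$ and $\Gamma\ge S^{-K}$. Then there is a classical machine with one unit vector per spin that reproduces exactly the joint distribution of all readings, for every program. Each operation updates its own vectors, and produces its reading, by a random rule that depends only on the operation and on those vectors.*

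If $\Gamma$ is smaller, even zero, raising it to $S^{-K}$ changes the statistics of $L$ operations by at most $LS^{-K}$. So in this case too, every program of size polynomial in $S$ is classical, with an error smaller than any power of $1/S$.

The border $\mathcal C\sim1$ has three branches:

| Resolution | Critical rotation error |
|---|---|
| $\rho\le S^{-1}$ | $\delta\sim S^{-1/2}$ |
| $S^{-1}\le\rho\le S^{-2/3}$ | $\delta\sim 1/(S\sqrt\rho)$ |
| $\rho\ge S^{-2/3}$ | $\delta\sim S^{-2/3}$ |

A heuristic guide may help. A state squeezed by a factor $\lambda$ survives the noise if $\delta\sqrt S\,\lambda\ll1$. It feels the curvature of the sphere in a gate when $\lambda^3\sim\sqrt S$, and in a measurement when $\lambda^2\sim\max(S\rho,1)$. The computer can use whichever happens first.

## 3. Discussion of feasibility

We prove Theorem 1. Consider a sequence of parameters along which $S\to\infty$ while $\mathcal C$, $\rho$ and $\Gamma\log S$ tend to zero. It is enough to give procedures that reach a prescribed accuracy far along every such sequence, since if $c$ and $S_0$ did not exist, the counterexamples would form one. Passing to a subsequence, we are in one of two cases.

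*Case A:* $S^2\delta^3\le\sqrt{\mathcal C}$. Put $\lambda=S^{1/6}$.

*Case B:* $S^2\delta^3>\sqrt{\mathcal C}$, so that $\mathcal C=S\delta^2\max(S\rho,1)$. Put $\lambda^2=\max(S\rho,1)/\sqrt{\mathcal C}=\sqrt{\mathcal C}/(S\delta^2)$. Then $S\rho/\lambda^2\to0$ and $\lambda^2\le\mathcal C^{1/6}S^{1/3}$.

In both cases
$$\lambda\to\infty,\qquad\lambda\le S^{1/6},\qquad\delta\sqrt S\,\lambda\to0.\tag{3}$$

Identify the state $S_x=S-n$ with the $n$th level of an oscillator $a=(q+ip)/\sqrt2$. Writing $q_S=S_y/\sqrt S$ and $p_S=S_z/\sqrt S$, the Holstein–Primakoff formulas are
$$S_x=S-\hat n,\qquad(q_S+ip_S)/\sqrt2=\sqrt{(1-\hat n/2S)_+}\;a.\tag{4}$$
They define the operations on the whole oscillator space. The fictitious levels $n>2S$ are never reached.

Call a channel on finitely many oscillators *available* if some procedure of $O(\log\lambda)$ steps, on a bounded number of spins at a time, converges to it in trace norm on every input. Limits of available channels, in the same sense, are also called available. Channels are contractions, so availability is preserved by composition and tensor products, and it suffices to test it on Schwartz wave functions.

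**1. Gaussian operations.** Let $\mathcal N=1+\sum_i\hat n_i$. From Eq. (4) and $|\sqrt{(1-x)_+}-1|\le x$,
$$\|(q_S-q)\psi\|\le C\|\mathcal N^{3/2}\psi\|/S,\qquad\|(q_{S,1}p_{S,2}-q_1p_2)\psi\|\le C\|\mathcal N^2\psi\|/S,\tag{5}$$
and likewise for the other quadratures. We convert such bounds into bounds on gates by Duhamel's inequality,
$$\|(e^{-iA}-e^{-iB})\psi\|\le\int_0^1\|(A-B)e^{-i\tau B}\psi\|\,d\tau.\tag{6}$$
A rotation through an angle $\theta$ changes $\psi$, apart from a phase, by at most
$$C\theta\big(\sqrt S\,\|\mathcal N^{1/2}\psi\|+\|\mathcal N\psi\|\big).\tag{7}$$
The noise has mean angle $O(\delta)$. By Eq. (3), its effect on a fixed state during $O(\log\lambda)$ steps tends to zero. So does the probability of a failure.

Hence the vacuum, displacements, phase-space rotations and $e^{igq_1q_2}$ are available. These gates generate all Gaussian unitaries.

**2. A cubic gate.** We show that $e^{igq_1q_2^2}$ is available for all real $g$. Magnifying a weak nonlinearity by squeezing is the idea of Refs. [6,9], and obtaining a cubic gate from a number measurement goes back to Ref. [10].

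Let $W(\tau)=e^{-i\tau(q_1p_2+p_1q_2)}$ and $W=W(\ln\lambda)$. We apply $W$ by $\lceil\ln\lambda\rceil$ equal bilinear gates. For a fixed Schwartz function, $\|\mathcal N^jW(\tau)\psi\|=O(e^{2j\tau})$. The errors (5) and (7) therefore form geometric series, and the total error is
$$O\big(\lambda^4/S+\delta\sqrt S\,\lambda+\Gamma\log\lambda\big)\to0.$$
The same bound holds for undoing $W$ on a state $W\psi'$ with $\psi'$ fixed. It also covers the noise around one operation placed between $W$ and $W^\dagger$.

The quadratures $Q=(q_1+q_2)/2$ and $Q'=(p_2-p_1)/2$ commute. Solving the Heisenberg equations gives, on Schwartz functions,
$$W^\dagger q_1W/\lambda\to Q,\qquad W^\dagger\hat n_2W/\lambda^2\to(Q^2+Q'^2)/2.\tag{8}$$
A Gaussian unitary turns $Q,Q'$ into the positions of two modes.

*Case A.* Between $W$ and $W^\dagger$, apply the Hamiltonian
$$gS_{1y}(S-S_{2x})/S=g\,q_{S,1}\hat n_2/\lambda^3,\qquad|g|\le1.$$
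Replacing $q_{S,1}$ by $q_1$ costs $O(\lambda^2/S)$. By Eqs. (6) and (8), the result converges to $e^{-igQ(Q^2+Q'^2)/2}$. Repeating it, we obtain $e^{igq_1(q_1^2+q_2^2)}$ for all $g$. Conjugate this gate by the rescaling $q_2\to\sqrt2q_2$ and multiply by the inverse of the original. The product is $e^{igq_1q_2^2}$.

*Case B.* For any fixed $\sigma>0$, the resolutions $2\sigma\lambda^2/N$ and $2\sigma\sqrt S/N$ eventually exceed $\rho$. They also tend to zero, so the periodicity of the dial is irrelevant. Measuring $s_z$ with the second resolution gives, after rescaling the reading, the Kraus operators $\chi_\sigma(\xi-p)$ in the limit. Measuring $s_{2x}$ with the first, between $W$ and $W^\dagger$, gives $\chi_\sigma(\xi-(Q^2+Q'^2)/2)$.

In both cases convergence for each $\xi$ follows from Eq. (6), by writing $\chi_\sigma$ as a Fourier integral. Total probability is conserved, so Scheffé's lemma gives convergence after integration over $\xi$, including when later gates depend on $\xi$.

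We can thus measure $q_2^2+q_3^2$ with any resolution. Conjugate by the Gaussian map $q_3\to\nu q_3+1/(2\nu)$, subtract $1/(4\nu^2)$ from the reading, and let $\nu\to0$. This gives a measurement of $q_2^2+q_3$.

Now prepare mode 3 in a real Gaussian $\phi(q_3)$ of width $w$, perform this measurement, and displace $q_3$ by $-\xi$. An input $\psi(q_1,q_2)$ becomes
$$\psi(q_1,q_2)\,\chi_\sigma(q_3+q_2^2)\,\phi(q_3+\xi).$$
Averaging over $\xi$ turns the last factor into a factor $e^{-(q_3-q_3')^2/8w^2}$ in the density matrix, which tends to 1 as $w\to\infty$.

Next apply $e^{-igq_1q_3}$, measure $p_3$, apply $e^{-i\xi'q_2^2}$ for the new reading $\xi'$, and discard mode 3. The correction is a group commutator of two bilinear gates. It takes a bounded number of steps if we omit it for $|\xi'|>Y$, and we let $Y\to\infty$ afterwards. As the resolution of the $p_3$ measurement tends to zero, these steps amount to applying $e^{-ip_3q_2^2}$ and tracing out mode 3. The state before the trace is
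$$\psi(q_1,q_2)\,e^{igq_1q_2^2}\,\chi_\sigma(q_3)\,e^{-igq_1q_3}.$$
Letting $\sigma\to0$ leaves the required gate.

**3. Qubits and their gates.** The following is a version of the universality argument of Ref. [11]. Let $\mathcal P$ be the linear space of real polynomials $f$ in the positions for which every $e^{igf}$ is available. It contains all polynomials of degree at most two, and $q_iq_j^2$ for $i\ne j$.

Let $u$ be a polynomial in $q_1,q_2$ with $q_3u\in\mathcal P$. A Fourier transform of mode 3 makes the shifts $q_3\to q_3\pm u$ available. Conjugating $q_4q_3^2$ by them shows that
$$q_4(q_3+u)^2+q_4(q_3-u)^2-2q_4q_3^2=2q_4u^2$$
belongs to $\mathcal P$. By polarization and relabeling of modes, the set of such $u$ is closed under products. It therefore contains every polynomial. Conjugating $q_3$ by the shift shows that $u$ itself lies in $\mathcal P$.

Polynomials are dense in $L^2$ of a Gaussian measure. Any real measurable $f$ of polynomial growth is thus an almost-everywhere limit of polynomials. By dominated convergence, $e^{if(q_1,q_2)}$ is available.

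Following Ref. [12], put
$$Z=\operatorname{sgn}\cos(\sqrt\pi q),\qquad X=\operatorname{sgn}\cos(\sqrt\pi p).$$
The Fourier series of $Z$ contains only shifts of $p$ by odd multiples of $\sqrt\pi$, so $XZ=-ZX$. Hence $L^2(\mathbb R)=\mathbb C^2\otimes\mathcal G$, with $X,Z$ the Pauli matrices of the first factor. The gates $e^{i\theta Z}$, $e^{i\theta X}$ and $e^{i\theta Z\otimes Z}$ are available. They generate all one- and two-qubit gates and act trivially on $\mathcal G$.

A narrow Gaussian centered at $q=0$ is as close as we wish to a vector $|0\rangle\otimes\Omega$ with $Z=1$. We fix such a vector and call $\mathbb C^2\otimes\Omega$ the code space.

**4. Readout.** Apply $e^{iAZ\otimes q}$ to the qubit and a vacuum mode. That mode acquires momentum $\pm A+O(1)$. In Case B we read its sign directly and let $A\to\infty$.

In Case A we first amplify it. Couple the spin carrying the signal to a fresh spin by $h=-2s_{1z}s_{2y}$, discard the old spin, and repeat. Each coupling is diagonal in the old $s_z$, so the successive values $u_j$ of $s_z$ form a classical Markov chain. Given $u_j$, the fresh spin is a coherent state turned through the angle $2u_j$, up to rotation errors. Since $\delta^2\le1/S$,
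$$\mathbb E\big[(u_{j+1}-\sin2u_j)^2\mid u_j\big]\le C/S.$$

Take the positive sign, and put $b_0=A/(3\sqrt S)$ and $b_{j+1}=\min(1.2\,b_j,1/2)$. We have $u_0\ge b_0$ except with probability $O(A^{-2})+o(1)$. For $b\le1/2$ and $b\le u\le1$, we have $\sin2u\ge1.6\,b$. By Chebyshev's inequality, the bound $u_j\ge b_j$ then passes to the next step except with probability $O(1/(Sb_j^2))$.

After $O(\log S)$ steps $b_j=1/2$, and the total error probability is $O(A^{-2})+o(1)$. A measurement of resolution $\rho\to0$ now gives the sign. So the measurement of $Z$ is available in both cases.

**5. Long computations.** We use the threshold theorem in the following form [2,3]. Suppose the joint evolution of the qubits and an environment is a sum of terms, in each of which all locations outside a faulty set act ideally on the qubits. Suppose that, for any $j$ locations, the terms in which all $j$ are faulty sum to an operator of norm at most $\epsilon_0^{\,j}$. If $\epsilon_0$ is a small enough constant, a circuit of size $L$ can be simulated to accuracy $\eta$ with $L\,\mathrm{polylog}(L/\eta)$ locations, drawn from a fixed finite set of one- and two-qubit operations.

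Our procedures are accurate only near the code space, so leakage must be removed. As in Ref. [13], we teleport every output of every location to a fresh spin. Pad all locations, including waiting ones, to the same duration. Dilate the resulting channel at location $\ell$ to an isometry $U_\ell$, and let $P$ project a wire on the code space. For any fixed $\zeta\in(0,1)$, items 1–4 give procedures that eventually satisfy two conditions.

(a) On code inputs, $U_\ell$ is within $\zeta$ of a dilation of the ideal operation. This follows from convergence on a finite-dimensional space and the continuity of dilations [14]: channels at diamond distance $\zeta^2$ have dilations at distance at most $\zeta$.

(b) On each output wire, $\|(1-P)U_\ell\|\le\zeta$, with no restriction on the input. Indeed, the receiving spin starts as half of a fresh Bell pair, never interacts with the input, and undergoes one of four Pauli operations. Its leakage probability is at most the sum of the four leakage probabilities computed without conditioning on the outcome.

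Regard the factors $\mathcal G$ as part of the environment. Extend the dilation in (a) to an isometry $U^0_\ell$ that acts ideally on the qubits, moves the old factors $\mathcal G$ aside, and supplies new ones in the state $\Omega$. Then $\Delta_\ell=U_\ell-U_\ell^0$ has norm at most 2. It has norm at most $\zeta$ on code inputs, and it also satisfies (b).

The terms that are faulty at $j$ marked locations sum to the circuit with $\Delta_\ell$ at those locations and $U_\ell$ elsewhere. On the input wires of each marked location, insert
$$1=P_1P_2+(1-P_1)+P_1(1-P_2),$$
or the shorter analog if it has fewer inputs. In each of the at most $3^j$ resulting terms, every marked location supplies a factor $\zeta$, either at itself by (a) or at a predecessor by (b). No location is charged more than three times. The norm is therefore at most $(6\zeta^{1/3})^j$.

Choose $\zeta=(\epsilon_0/6)^3$. Each location costs $O(\log S)$ operations, and Theorem 1 follows. ∎

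The proof used only the size of the rotation errors. It applies equally to systematic errors, that is, to fixed unknown rotations of angle at most $\delta$.

## 4. The classical limit of a quantum computer

We prove Theorem 2. Its hypothesis implies
$$S^2\delta^3\ge S^\varepsilon,\qquad S\delta\ge S^{1/3}.\tag{9}$$
A quantity is *negligible* if it is $O(S^{-K'})$ for any prescribed $K'$, provided our expansions are carried far enough. All estimates are uniform in the phase-space points and in the allowed operations. All measures are normalized to one.

**1. Wigner functions.** Let $\mathbf L$ be the angular momentum on the unit sphere. Put $V_\mu=-iL_\mu$ and $\Lambda=\mathbf L^2$, and let $\Pi$ project on harmonics of degree $l<N$. The Wigner function of an operator $F$ is [15]
$$w_F(n)=Ne^{\varphi}\langle n|F|n\rangle,\qquad\varphi_l=\sum_{j=1}^l\operatorname{artanh}(j/N).$$
Here $|n\rangle$ is a coherent state, and $e^\varphi$ multiplies degree $l$ by $e^{\varphi_l}$. The map $F\mapsto w_F$ is a rotation-covariant bijection onto the range of $\Pi$. It satisfies $\int w_F=\operatorname{tr}F$ and $\langle w_F,w_G\rangle=N\operatorname{tr}F^\dagger G$. The coherent state $|a\rangle$ has Wigner function $e^{-\varphi}\Pi\delta_a$.

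An operation acts on a many-spin Wigner function by a real normalized kernel $\kappa(b,\xi\,|\,a)$ that involves only its own spins. The kernel is the output for the input $\Pi\delta_a$. If all kernels are nonnegative, they are the transition probabilities of the required machine; this is the principle of Ref. [16].

A failure has kernel 1, so the full kernel is $(1-\Gamma)\kappa+\Gamma$, with $\kappa$ the kernel without failures. *It is therefore enough to show that the negative part of $\kappa$ is negligible, pointwise.*

The commutator $[S_\mu,\cdot\,]$ acts on Wigner functions as $L_\mu$. Let $m_\mu$ represent $F\mapsto(S_\mu F+FS_\mu)/N$. On $\langle n|F|n\rangle$ this map acts as $(2Sn_\mu+\nabla_\mu)/N$.

Split multiplication by $n_\mu$ into its degree-raising and degree-lowering parts, $n^\uparrow_\mu+n^\downarrow_\mu$. On degree $l$ we have $\nabla_\mu=-l\,n_\mu^\uparrow+(l+1)n_\mu^\downarrow$. Conjugating by $e^\varphi$ gives
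$$m_\mu=\omega\Big(\frac{l+1}N\Big)n_\mu^\uparrow+\omega\Big(\frac lN\Big)n_\mu^\downarrow,\qquad\omega(x)=\sqrt{(1-x^2)_+}.$$
This formula defines a self-adjoint operator on all of $L^2$, commuting with $\Pi$.

Commutation with $\Lambda/2$ multiplies $n^\uparrow_\mu$ by $l+1$ and $n^\downarrow_\mu$ by $-l$. Taylor's formula for $\omega$ therefore gives
$$m_\mu=n_\mu+\sum_{1\le j<R}N^{-2j}D_{\mu,j}+N^{-2R}m_\mu^{(R)}.\tag{10}$$
Here $D_{\mu,j}$ is a multiple of $\operatorname{ad}_\Lambda^{2j}(n_\mu)$, and hence a differential operator of order at most $2j$. The remainder $m_\mu^{(R)}$ is bounded between the Sobolev spaces $H^{s+2R}$ and $H^s$, uniformly in $N$.

The noise acts as $e^{-t\Lambda}$ with $t=\delta^2/2$. It turns the input into $\Pi f_a$, where $f_a=e^{-t\Lambda}\delta_a$ is the heat kernel. By Eq. (9), $(1-\Pi)f_a$ is negligible in every Sobolev norm.

We use the known bounds on the heat kernel and its derivatives [17]. For $0<t\le1$ and $u=\operatorname{dist}(a,n)/\sqrt t$,
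$$|V^\alpha f_a|\le C_\alpha t^{-|\alpha|/2}(1+u)^{|\alpha|}f_a,\qquad f_a\le Ct^{-1}e^{-u^2/5}.\tag{11}$$
Treating $u\le\log S$ and $u>\log S$ separately gives, for $t\ge N^{-4}$,
$$|t^{|\alpha|/2}V^\alpha f_a|\le C_\alpha(\log S)^{|\alpha|}f_a+\text{negligible}.\tag{12}$$
The same holds on a circle.

We draw a consequence, which we call *domination*. Add to a product of heat kernels a bounded number of corrections. Suppose each is the same product with scaled derivatives $\sqrt t\,V$ applied to its factors, and with a coefficient $O(S^{-\beta})$ for some fixed $\beta>0$. Then the negative part of the sum is negligible.

**2. Preparation.** For $l<N$ we have $\Lambda/2N\le\varphi_l\le(l+1)^2/N$. Sums of odd powers of $1,\dots,l$ are polynomials in $\Lambda=l(l+1)$. Hence
$$\varphi_l=\Lambda/2N+\sum_{k\ge1}N^{-2k-1}\pi_k(\Lambda),\qquad\deg\pi_k=k+1.\tag{13}$$
Put $t_0=1/2N$. In $e^{-\varphi}\Pi\delta_a$, the degrees $l>t_0^{-1/2}\log S$ are negligible. For the other degrees, Eq. (13) and Taylor's formula give
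$$e^{-\varphi_l}=\big(1+\pi(t_0\Lambda)\big)e^{-t_0\Lambda}+\text{negligible},$$
where $\pi$ is a polynomial of bounded degree with coefficients $O(1/N)$. Domination settles the preparation kernel.

The same calculation gives a fact needed below. Let $F_a$ be the operator with Wigner function $\Pi f_a$. Then
$$F_a=\int(e^\varphi\Pi f_a)(n)\,|n\rangle\langle n|\,dn.$$
Suppose $S\delta^2\ge S^{\varepsilon/2}$. Then $e^{\varphi_l-t\Lambda}\le Ce^{-t\Lambda/2}$, so the degrees $l>t^{-1/2}\log S$ are negligible. For the others, Eq. (13) expands $e^{\varphi_l}$ as $1+\pi(t\Lambda)$, now with coefficients $O(1/Nt)$. By domination, *$F_a$ differs negligibly from a positive operator.*

**3. Gates.** Remove the fields by passing to the rotating frame. Rotations merely move the Wigner function, and they change the bound on the coefficients of $h$ by a factor depending on $d$.

Left and right multiplication by $\mathbf s$ are represented by $\mathbf m\pm\mathbf L/N$. Thus $\partial_\tau w=Gw$, where
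$$G=-\tfrac{iN}2\big[h(\mathbf m+\mathbf L/N)-h(\mathbf m-\mathbf L/N)\big].$$
This operator commutes with $\Pi$ and is skew-adjoint on its range. It is odd in $\mathbf L$, so inserting Eq. (10) produces only even powers of $1/N$:
$$G=\sum_{j<R}N^{-2j}G_j+\text{remainder}.$$
Each $G_j$ is a differential operator of order at most $2j+1$. The remainder is a finite sum of terms $N^{-2j}G_j'$ with $j\ge R$, where $G_j':H^{2j+1}\to L^2$ is uniformly bounded.

The leading term is $G_0=\sum(\partial h/\partial n_\mu)V_\mu$, summed over components and spins. The terms that come from reordering cancel because $h$ is symmetrized. This is the vector field of classical precession. Let $T(\tau)$ be transport along it.

Let $f$ be the product of the input heat kernels. Define $B_0=1$ and, for $j\ge1$,
$$\partial_\tau B_j=\sum_{i=1}^jT^{-1}G_iT\,B_{j-i},\qquad B_j(0)=0.$$
Then $B_j$ is a differential operator of order at most $3j$. Its coefficients and their derivatives are bounded independently of $N$. Put
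$$\tilde w=T\sum_{j<R}N^{-2j}B_jf.\tag{14}$$
In $(\partial_\tau-G)\tilde w$, all terms of order $N^{-2j}$ with $j<R$ cancel. Since $\|f\|_{H^s}\le C\delta^{-s-2}$, what remains has $L^2$ norm
$$O\big(\delta^{-2}(N^2\delta^3)^{-R}\big)=O(\delta^{-2}S^{-\varepsilon R}).$$
The exact evolution is unitary, so the exact solution differs negligibly from $\Pi\tilde w$ in $L^2$. On the range of $\Pi$, the supremum norm is at most $N^2$ times the $L^2$ norm. The function $(1-\Pi)\tilde w$ is uniformly negligible by Eq. (9) and Sobolev's inequality.

Thus Eq. (14) holds pointwise, up to a negligible error. When written with scaled derivatives, its $j$th term has coefficients $O((N^2\delta^3)^{-j})=O(S^{-\varepsilon j})$. Domination applies. Transport and the noise after the gate both preserve lower bounds, so the gate kernel has negligible negative part.

**4. Measurements.** Take the axis to be $z$. With the noise on both sides, the kernel is $N\operatorname{tr}[F_b\,\mathcal M_\xi(F_a)]$. The map $\mathcal M_\xi$ is completely positive, and its norm is polynomial in $S$. If $S\delta^2\ge S^{\varepsilon/2}$, item 2 finishes the proof.

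Assume instead that $S\delta^2<S^{\varepsilon/2}$. Then $\mathcal C\ge S^\varepsilon$ forces $S^2\delta^2\rho\ge S^\varepsilon$. The number $r_0=S^{\varepsilon-2}\delta^{-2}$ satisfies
$$\delta^2\le r_0\le\rho,\qquad Sr_0\ge S^{\varepsilon/2}.\tag{15}$$

For eigenvalues $s,s'$ of $s_z$,
$$\chi_r(\xi-s)\chi_r(\xi-s')=\chi_r^2\Big(\xi-\frac{s+s'}2\Big)\,e^{-(s-s')^2/8r^2}.$$
The last factor is an average of rotations about $z$, which only moves the point $a$, so we may omit it. The first factor is the operator $\chi_r^2(\xi-m_z)$. A wider Gaussian is an average of shifts of a narrower one, so we may replace $r$ by $r_0$. It remains to study
$$\kappa=\sum_{k\in\mathbb Z}e^{ik\xi-r_0^2k^2/2}A(k),\qquad A(k)=\langle\Pi f_b,e^{-ikm_z}\Pi f_a\rangle.\tag{16}$$
Only $|k|\le r_0^{-1}\log S$ matters. Let $\lesssim$ ignore constants and powers of $\log S$. In this range,
$$|k|\lesssim\delta^{-2},\qquad|k|N^{-2}\delta^{-2}\lesssim S^{-\varepsilon},\qquad|k|/N\lesssim S^{-\varepsilon/2}.\tag{17}$$

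Assign *weights* to factors as follows:

- a smooth function has weight 0;
- $V_\mu$, $kn_x$, $kn_y$ and $k(n_\mu-a_\mu)$ have weight 1;
- $k$ has weight 2.

Reordering a product does not increase its total weight. By Eqs. (11) and (17), a product of weight $w$ without the factors $kn_x,kn_y$ sends $f_a$ to a function of $L^2$ norm $\lesssim\delta^{-1-w}$. Each factor $kn_x$ or $kn_y$ costs $\max(\delta^{-1},|ka_+|)$ in place of $\delta^{-1}$, where $a_+=a_x+ia_y$.

Repeat the construction (14) with $T=e^{-ik\tau n_z}$ and $G_j=-ikD_{z,j}$. Conjugation by $T$ adds to each $V_\mu$ a multiple of $kn_x$ or $kn_y$, or nothing. Hence $B_j$ is a sum of terms
$$k^i\times(\text{a product of weight at most }2j),\qquad i\le j,$$
and none of them involves $a$. Define
$$\tilde A(k)=\Big\langle f_b,\;e^{-ikn_z}\sum_{j<R}N^{-2j}B_j(1)f_a\Big\rangle.$$
We claim that $A-\tilde A$ is negligible.

*First suppose $|ka_+|\le S^{\varepsilon/4}/\delta$.* Each unit of weight then costs $\lesssim S^{\varepsilon/4}/\delta$. By Eq. (10), the residual of the approximate solution has norm
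$$\lesssim\delta^{-1}\big(r_0^{-1}N^{-2}S^{\varepsilon/2}\delta^{-2}\big)^R\le\delta^{-1}S^{-\varepsilon R/2}.$$
The claim follows from the unitarity of $e^{-ik\tau m_z}$.

*Now suppose $|ka_+|>S^{\varepsilon/4}/\delta$.* We show that $A$ and $\tilde A$ are separately negligible. Let $E$ be unitary, let $Y=E^{-1}L_+E$, and let $y$ be a number. Expanding $y^M=(Y+(y-Y))^M$ gives
$$|y|^M|\langle\phi',E\phi\rangle|\le\sum_{i=0}^M\binom Mi\|L_-^i\phi'\|\,\|(Y-y)^{M-i}\phi\|.\tag{18}$$

For $\tilde A$, take $E=e^{-ikn_z}$, $\phi=B_jf_a$ and $\phi'=f_b$. Then $Y=L_++ikn_+$. With $y=ika_+$, the operator $Y-y$ has weight 1. The right side of Eq. (18) is therefore $\lesssim S^C\delta^{-M}$, with $C$ independent of $M$. Dividing by $|y|^M$ and taking $M$ large shows that $\tilde A$ is negligible.

For $A$, take $E=e^{-ikm_z}$, $\phi=\Pi f_a$ and $\phi'=\Pi f_b$. On operators, $E$ is the map $F\mapsto e^{-ikS_z/N}Fe^{-ikS_z/N}$. This gives the exact formula
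$$Y=\cos(k/N)\,L_++ik'm_+,\qquad k'=N\sin(k/N).$$
By Eq. (17), $|k|/2\le|k'|\le|k|$. With $y=ik'a_+$,
$$Y-y=\big[\cos(k/N)L_++ik'(n_+-a_+)\big]+ik'(m_+-n_+).$$
The bracket has weight 1. Expand the last term by Eq. (10). Its $j$th term has weight $2j$ and a coefficient $\lesssim\delta^{2j}$, so it costs $\lesssim1$. The remainder contributes negligibly, at any fixed $M$, if the expansion is carried far enough, because $N\delta\ge S^{1/3}$. Since $\Pi$ commutes with $Y$, the right side of Eq. (18) is again $\lesssim S^C\delta^{-M}$. This proves the claim.

It remains to sum Eq. (16) with $\tilde A$ in place of $A$. The functions $kn_xe^{-ikn_z}$ and $kn_ye^{-ikn_z}$ are constant multiples of $V_ye^{-ikn_z}$ and $V_xe^{-ikn_z}$. All factors $kn_x,kn_y$ in $\tilde A$ can therefore be removed by integration by parts. This does not increase the weight, since a derivative falling on another such factor turns two units of weight into one factor $k$.

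Each term of $\tilde A$ other than the leading one then has the form
$$N^{-2j}k^{i+i'}\int e^{-ikn_z}\,v(n)\,(V^\alpha f_b)(V^{\alpha'}f_a)\,dn.$$
Here $v$ is a fixed smooth function, $j\ge1$, $i\le j$ and $2i'+|\alpha|+|\alpha'|\le2j$.

Let $\gamma$ be the heat kernel on the dial at time $r_0^2/2$. Summation over $k$ turns the leading term into
$$\int\gamma(\xi-n_z)\,f_b(n)\,f_a(n)\,dn,$$
which is the classical rule for a blurred reading. In the other terms, the powers of $k$ become derivatives of $\gamma$. When written with scaled derivatives, these terms have coefficients at most a constant times
$$N^{-2j}r_0^{-i-i'}\delta^{-|\alpha|-|\alpha'|}\le(N^2r_0\delta^2)^{-j}\le S^{-\varepsilon j},$$
by Eq. (15). Domination applies to the integrand, and Theorem 2 follows. ∎

Each transition density is bounded by a polynomial in $S$, and is computed from matrices of size polynomial in $S$ that describe the operation. By rejection sampling, an ordinary computer can run the machine with an expected $\mathrm{poly}(S)$ arithmetic operations per step.

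## 5. Conclusions

The classical analog machine proposed in Ref. [1] is indeed what remains of a high-spin computer when $\mathcal C\ge S^\varepsilon$. In that region, with the small failure rate of Theorem 2, no error-correcting code, feedback scheme or increase in size restores a quantum advantage.

The border does not lie at $\Delta m\sim1$. A spin computer works with rotation errors of $cS^{-2/3}$, which mix about $S^{1/3}$ neighboring levels, and with a readout that does little more than identify a hemisphere. A sharper readout raises the tolerable error only once $\rho$ is below $S^{-2/3}$, and the gain stops at $\delta\sim S^{-1/2}$. The required precision is independent of the number of spins and of the length of the computation.

We have not estimated the constants, and the window $c<\mathcal C<S^\varepsilon$ is left open. For $\Gamma=0$ exactly, Theorem 2 does not cover programs of size superpolynomial in $S$.
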